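\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{rmk}{Remark}[section]
\newtheorem{exmp}{Example}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\cl}{c_{\rm loc}}
\newcommand{\cg}{c_{\rm glob}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\begin{center}
\textbf{\Large Local and global stability thresholds for Nicholson's equation with mixed monotonicities}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We study the equation $x'(t)=-\delta x(t)+px(t-\tau)e^{-ax(t-\sigma)}$ for arbitrary constant delays. We find an explicit function $\Lambda$ of $\delta\tau$ and $\delta\sigma$ such that the positive equilibrium is globally asymptotically stable if $\Lambda\log(p/\delta)<1$, and unstable if $\Lambda\log(p/\delta)$ exceeds an absolute constant. Long feedback delays turn out to be far less destabilising when they resonate with the generation time. Local stability does not imply global stability. For large $p/\delta$, however, local stability for all $\tau$ is equivalent to global stability for all $\tau$, which gives the exact bound on $\sigma$. A global criterion is also obtained for identical patches with arbitrary symmetric dispersal.
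\end{abstract}

\section{Introduction}

Gurney, Blythe and Nisbet \cite{GBN} modelled Nicholson's laboratory blowflies by
\begin{equation}\label{N}
x'(t)=-\delta x(t)+px(t-\tau)e^{-ax(t-\tau)}\qquad(p>\delta>0,\ a>0).
\end{equation}
The equilibrium $K=\frac1a\log(p/\delta)$ attracts all positive solutions, for every delay, if $p/\delta\le e^2$. For larger birth rates, research has been guided by Smith's question \cite{Smith} of whether local stability of $K$ implies its global attractivity; see \cite{LTT}.

When density acts on reproduction with a delay of its own, the model becomes
\begin{equation}\label{N2}
x'(t)=-\delta x(t)+px(t-\tau)e^{-ax(t-\sigma)},\qquad \tau\ge0,\ \sigma>0.
\end{equation}
The birth term is now \emph{mixed monotone}: it increases in one delayed variable and decreases in the other. Berezansky and Braverman \cite{BB} asked for stability conditions for such equations. For $\tau\ge\sigma$, El-Morshedy and Ruiz-Herrera \cite{ER} proved that $K$ attracts all positive solutions if
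\begin{equation}\label{old}
(e^{\delta\sigma}-1)\log(p/\delta)\le1 .
\end{equation}
Faria and Prates \cite[Theorem 3.1]{FP} showed that \eqref{old} suffices for every $\tau\ge0$, and treated several pairs of time-varying delays. General nonautonomous equations are studied in \cite{Faria}, and systems with patch structure in \cite{FZ}.

Condition \eqref{old} ignores the interaction between the delays and can be far from necessary. For $\tau=\sigma$ it requires $\log(p/\delta)$ to be exponentially small in $\sigma$, although $\log(p/\delta)\le2$ is enough. Our aim is to determine, for all pairs of constant delays, how large the birth rate can be, and to compare the answer with the one given by linearisation.

Put $c=\log(p/\delta)$ and $u(t)=x(t/\delta)/K$, and write $\tau,\sigma$ for $\delta\tau,\delta\sigma$ from now on. Then \eqref{N2} reads
\begin{equation}\label{E}
u'(t)=-u(t)+u(t-\tau)e^{c(1-u(t-\sigma))}.
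\end{equation}
Initial data are continuous and nonnegative on $[-h,0]$, where $h=\max\{\tau,\sigma\}$, and positive at $0$. The equilibrium $1$ is \emph{globally asymptotically stable} (GAS) if it is stable and attracts all these solutions. For fixed delays, let $\cl$ be the infimum of the $c>0$ for which it is not asymptotically stable, and $\cg$ the infimum of those for which it is not GAS. Define
\begin{equation}\label{Lam}
T=1+\tau,\qquad \Gamma=\min_{n=0,1,2,\dots}\big\{6n+2(1+\sigma-nT)^2\big\},\qquad \Lambda=\min\{1,\sigma\}\,\Gamma .
\end{equation}
Here $T$ is the mean generation time, and $1+\sigma$ is the mean time between the recruitment of an adult and its effect on the density feedback.

Our main result, Theorem \ref{main}, says that the equilibrium is GAS if $c\Lambda<1$, that it is unstable if $c\Lambda$ exceeds an absolute constant, and that
\[
\frac1\Lambda\le\cg\le\cl\le\frac{300}\Lambda\qquad\text{for all }\tau\ge0,\ \sigma>0 .
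\]
Some constant is unavoidable, because $\cg<\cl$ can occur (Theorem \ref{counter}). For large $c$, the gap closes if stability is required for every $\tau$ (Theorem \ref{large}). We also treat the patch system
\begin{equation}\label{S}
u_i'(t)=\sum_{k=1}^m d_{ik}\big(u_k(t)-u_i(t)\big)-u_i(t)+u_i(t-\tau)e^{c(1-u_i(t-\sigma))},\quad 1\le i\le m,
\end{equation}
where $d_{ik}=d_{ki}\ge0$ and each component has initial data as above. It contains \eqref{E} as the case $m=1$. We write its dispersal term as $-(Lu)_i$, so that $L$ is symmetric and positive semidefinite.

Instead of the auxiliary difference equations of \cite{ER,FP}, we use averages over limit sets. The logarithmic averages are akin to the Lyapunov functionals for nonlocal logistic and renewal equations in \cite{MM,P}. Frequency multipliers come from absolute stability theory \cite{ZF}; see \cite{AR} for other frequency conditions for delay equations. The key estimate, Lemma \ref{key}, appears to be new. Theorem \ref{large}, and no other result, uses the computer-assisted proof of Wright's conjecture \cite{BCKN,BJ}.

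Section 2 contains a priori bounds and the instability results. Global attractivity is studied in Section 3, and Section 4 lists some remaining questions.

\section{Permanence and local stability}

The permanence of \eqref{E} is proved in \cite{FP}. For the system we only need the following.

\begin{lem}\label{bdd}
Every solution of \eqref{S} is defined, bounded and bounded away from zero on $[0,\infty)$.
\end{lem}

\begin{proof}
We may assume that the dispersal graph is connected. Put $b=1+\max_i\sum_kd_{ik}$. Then $u_i'\ge-bu_i$, and the right-hand side of \eqref{S} has a linear upper bound. So solutions are positive and global.

Suppose that $t>h$ and $u_i(t)$ is the minimum of all components on $[0,t]$. Then $u_i'(t)\le0$, which forces $u_i(t-\sigma)\ge1$. Hence $u_i(t)\ge e^{-b\sigma}$.

Suppose that $t>2h+1$ and $u_i(t)$ is the maximum of all components on $[0,t]$. Then $u_i(t-\sigma)\le1$. With $t_1=t-\sigma-1$ we have $u(t_1+1)\ge e^{-(I+L)}u(t_1)$, and this matrix has positive entries. So $u(t_1)$ is bounded by a fixed constant. Since $u_k'\ge-bu_k$, the same is true of $u$ on $[t_1-h,t_1]$. The linear upper bound then bounds $u_i(t)$.
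\end{proof}

The next estimate follows the argument of \cite{ER,FP}.

\begin{lem}\label{apriori}
Let $\theta=(1-e^{-\sigma})e^{c\sigma}<1$, and let $v$ solve \eqref{E} on $\R$ with $0<\inf v\le\sup v<\infty$. Then $-c\sigma\le c(v-1)\le c\theta/(1-\theta)$.
\end{lem}

\begin{proof}
Passing to a limit of translates, we may assume that the extremum under consideration is attained at $0$. At the minimum, $v(-\sigma)\ge1$, so $\inf v\ge e^{-\sigma}\ge1-\sigma$. At the maximum, $v(-\sigma)\le1$, and variation of constants on $[-\sigma,0]$ gives $\sup v\le1+\theta\sup v$.
\end{proof}

The characteristic function of \eqref{E} at $1$ is
\[
\Delta(\lambda)=\psi(\lambda)+ce^{-\lambda\sigma},\qquad \psi(\lambda)=1+\lambda-e^{-\lambda\tau}.
\]
For \eqref{S} it is replaced by the functions $\Delta+\ell$, with $\ell$ an eigenvalue of $L$. In the half-plane $\re\lambda\ge0$ we have $\re\psi\ge0$, and the only zero of $\psi$ is the simple zero $0$. This zero moves to the left as $c$ becomes positive. So the equilibrium is exponentially stable as long as no zero has reached the imaginary axis. Moreover,
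\begin{equation}\label{zeros}
\Delta(\lambda)=0,\ \re\lambda\ge0\quad\Longrightarrow\quad\cos(\sigma\im\lambda)\le0,\quad|\im\lambda|\le1+c .
\end{equation}
For $\omega>0$ let $\Theta(\omega)=\omega\sigma+\arg\psi(i\omega)$, with the argument taken in $[-\pi/2,\pi/2]$. Using $|\psi(i\omega)+e^{-i\omega\tau}|^2=1+\omega^2$, we find
\begin{equation}\label{phase}
\Theta'(\omega)=\sigma+\re\frac{\psi'(i\omega)}{\psi(i\omega)}=\sigma-\frac\tau2+\frac{\tau\omega^2/2+\re\psi(i\omega)}{|\psi(i\omega)|^2}.
\end{equation}
If $\Delta(i\omega)=0$, then $\Delta'=\psi'+\sigma\psi$ there. So if $\Theta'(\omega)\ne0$, the zero is simple, and the real part of $d\lambda/dc=\psi/(c\Delta')$ has the sign of $\Theta'(\omega)$.

\begin{thm}\label{loc}
For \eqref{E}, the following hold.
\begin{enumerate}
\item[(a)] $\cl\le300/\Lambda$.
\item[(b)] There is an absolute constant $C_*$ such that the equilibrium is unstable whenever $c\Lambda>C_*$. If $\tau\le2\sigma$, it is unstable for every $c>\cl$.
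\end{enumerate}
\end{thm}

\begin{proof}
\emph{Step 1.} Suppose that an odd multiple of $\pi$ lies strictly between $\Theta(\omega_1)$ and $\Theta(\omega_2)$, where $0<\omega_1<\omega_2$. For small $x>0$, the function $\psi(\lambda)e^{\lambda\sigma}$ is then negative at some point of the segment $x+i[\omega_1,\omega_2]$. That point is a zero of $\Delta$ for $c=|\psi(\lambda)|e^{x\sigma}$. Letting $x\to0$ gives
\begin{equation}\label{cross}
\cl\le\max_{\omega_1\le\omega\le\omega_2}|\psi(i\omega)|.
\end{equation}
Take $\omega_1<\pi/(2\sigma)$ and let $\omega_2$ decrease to $3\pi/(2\sigma)$. Since $|\psi(i\omega)|\le\min\{2+\omega,T\omega\}$,
\begin{equation}\label{first}
\cl\le\min\Big\{2+\frac{3\pi}{2\sigma},\ \frac{3\pi T}{2\sigma}\Big\}.
\end{equation}
If $\sigma\le1$, then $\Lambda\le8\sigma$, and (a) follows.

Let $\sigma>1$ and $N=(1+\sigma)/T$. Let $n$ be an integer nearest to $N$, and $s=1+\sigma-nT$. Then $|s|\le\min\{T/2,1+\sigma\}$. By \eqref{first},
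\[
n\cl\le(N+\tfrac12)\cl\le3\pi+1+\tfrac{3\pi}4<13 .
\]
So it is enough to show that $s^2\cl\le111$. If $|s|\le6$, then $\sigma\ge\max\{1,|s|-1\}$ gives $s^2/\sigma\le7.2$, and \eqref{first} yields $s^2\cl<106$.

\smallskip
\emph{Step 2.} We claim that $\cl\le67/s^2$ if $|s|>6$.

Put $\nu=\min\{|s|/T,1/3\}\le N$. Choose an integer $j\ge1$ with $\big|2j|s|/T-1\big|\le\nu$: take $j=1$ if $|s|/T\ge1/3$, and $j$ nearest to $T/(2|s|)$ otherwise. For $\omega_0=2\pi j/T$, the number $\omega_0(1+\sigma)=2\pi jn+\omega_0s$ lies within $\pi\nu$ of an odd multiple $\Theta_0$ of $\pi$.

Let $\omega=\omega_0+y/T$ with $|y|\le y_0:=54/s^2<3/2$. Then $0<\omega\le(4\pi/3+3/4)/|s|<5/|s|$, and
\[
e^{-i\omega}\psi(i\omega)=1-e^{-iy}+R,\qquad|R|=|1+i\omega-e^{i\omega}|\le\omega^2/2<12.5/s^2 .
\]
In particular $|\psi(i\omega)|<67/s^2$. For $y=\pm y_0$, the number $1-e^{-iy}$ has argument $\pm(\pi-y_0)/2$ and modulus at least $0.9y_0=48.6/s^2$. Adding $R$ changes this argument by at most $\arcsin(12.5/48.6)<0.27<(\pi-y_0)/6$. As $\arg\psi(i\omega)-\omega\in(-\pi,\pi)$, it follows that $\pm(\arg\psi(i\omega)-\omega)>(\pi-y_0)/3$. Hence, for $y=\pm y_0$,
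\[
\pm(\Theta(\omega)-\Theta_0)>-\pi\nu+y_0N+(\pi-y_0)\nu\ge0 .
\]
Now \eqref{cross} proves the claim, and with it (a).

\smallskip
\emph{Step 3.} If $\tau\le2\sigma$, then $\Theta'>0$ by \eqref{phase}. All zeros cross the imaginary axis from left to right, and (b) follows in this case.

Let $\tau>2\sigma$. We first show instability for $c\sigma>15$. Let $J(c)$ count the zeros of $\Delta$ with $\re\lambda>0$ and $0<\sigma\im\lambda<2\pi$. By \eqref{zeros}, $J$ can change only when there is a zero $i\omega$ with $\pi/2\le\omega\sigma\le3\pi/2$. For such a zero, $c=|\psi(i\omega)|>3\omega$. Put $\kappa=\omega(\tau/2-\sigma)>0$. The real part of $e^{i\omega\tau/2}\Delta(i\omega)=0$ reads $c\cos\kappa=\omega\sin(\omega\tau/2)$. So $|\cos\kappa|<1/3$ and $\kappa>1.2$. By \eqref{phase},
\[
\omega\Theta'(\omega)\le-\kappa+\tfrac19\big(\kappa+\tfrac{3\pi}2\big)+\tfrac13<0 .
\]
Thus $J$ is nonincreasing for $c>15/\sigma$. Every line $\re\lambda=x>0$ contains a point with $0<\sigma\im\lambda<2\pi$ at which $\psi(\lambda)e^{\lambda\sigma}$ is negative, with modulus at least $x$. So $J(c)\ge1$ for arbitrarily large $c$, and hence for all $c>15/\sigma$.

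If (b) failed, there would be a sequence of stable cases with $\tau>2\sigma$, $c\sigma\le15$ and $c\Lambda\to\infty$. Since $\Lambda\le8\max\{\sigma,\sigma^2\}$, we would have $\sigma\to\infty$, $c\to0$ and $c\sigma^2\to\infty$. As in Step 2, choose $\omega_0=2\pi j/T$ with $\omega_0\sigma\in[2\pi/3,4\pi/3]$, and pass to a subsequence with $\omega_0\sigma\to\theta$. Then $|\psi(i\omega_0)|\le\omega_0^2/2=o(c)$, so
\[
c^{-1}\Delta(i\omega_0+cz/T)\to z+e^{-i\theta}
\]
locally uniformly in $z$. The limit has a zero with real part at least $1/2$. By Hurwitz's theorem, this contradicts stability.
\end{proof}

\section{Global attractivity of the positive equilibrium}

Let $u$ be a solution of \eqref{S}, and let $X$ be the set of locally uniform limits of $u(\cdot+t_k)$ with $t_k\to\infty$. By Lemma \ref{bdd}, $X$ is a nonempty compact set of solutions on $\R$, which are uniformly bounded and bounded away from zero. It is invariant under translations, so it carries an invariant probability measure, by the Krylov--Bogolyubov theorem.

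We take the product of this measure with the uniform probability on $\{1,\dots,m\}$, and denote means by $\av\cdot$ and $L^p$ norms by $\|\cdot\|_p$. Translations form a strongly continuous unitary group $S_t=e^{itD}$ on $L^2$, which commutes with $L$. We write $f_s=S_{-s}f$ for $f$ delayed by $s$. Let $U(v,i)=v_i(0)$ for $v\in X$. If $U=1$ almost everywhere, then $X$ contains the equilibrium. Consequently,
\begin{equation}\label{reduce}
\text{if $U=1$ a.e.\ and the equilibrium is asymptotically stable, then $u(t)\to1$.}
\end{equation}

A linear operator on $L^2$ of a probability space is called \emph{Markov} if it preserves nonnegativity, constants and means. Such an operator satisfies Jensen's inequality and is a contraction, and its adjoint is Markov.

\begin{lem}\label{key}
Let $\cK,\Phi$ be Markov operators and $c>0$. Let $B>0$ be a function such that $\log B$ is bounded and
\begin{equation}\label{renewal}
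B=(\cK B)\,e^{c(1-\Phi B)}.
\end{equation}
Put $w=B-1$ and $\cA=I-\cK$. Then, for every $\gamma>0$,
\[
\av{w\,\Phi w}\le0\qquad\text{and}\qquad\av{w\,\gamma(\gamma+\cA)^{-1}\cA w}\le c\,\|w-\Phi w\|_2^2 .
\]
\end{lem}

\begin{proof}
Let $q=\Phi w$. By Jensen's inequality, $c\av q=\av{\log\cK B}-\av{\log B}\ge0$. Since $\cK B=Be^{cq}\ge B(1+cq)$, we have the pointwise inequality
\begin{equation}\label{sub}
\cA w\le-c(1+w)q .
\end{equation}
Taking means gives $\av{wq}\le-\av q\le0$.

The operator $P=\gamma(\gamma+\cA)^{-1}=\gamma\sum_{j\ge0}(1+\gamma)^{-j-1}\cK^j$ is Markov. So $z=P^*w$ is bounded and $z\ge-1$. Multiply \eqref{sub} by $1+z$ and take means. As $\av{\cA w}=0$ and $\av q\ge0$,
\begin{equation}\label{mult}
\av{w\,P\cA w}=\av{z\,\cA w}\le c\,\av{-wq-zq-zwq}.
\end{equation}
If $zwq<0$, one of the three factors lies in $[-1,0)$. Therefore
\[
-zwq\le\tfrac12(z^2+w^2+q^2),\qquad\text{and also}\qquad -zq\le-wq+\tfrac12(w-z)^2+\tfrac12q^2 .
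\]
Finally, $\gamma\av{z(w-z)}=\av{z\,\cA^*z}\ge0$, so $\|z\|_2^2+\|w-z\|_2^2\le\|w\|_2^2$. The right-hand side of \eqref{mult} is thus at most $c\av{w^2-2wq+q^2}$.
\end{proof}

\subsection{The case of arbitrary birth rates}

\begin{thm}\label{glob}
If $c\Gamma<1$, the equilibrium $(1,\dots,1)$ of \eqref{S} is GAS, for every $m$ and all symmetric dispersal rates.
\end{thm}

\begin{proof}
Let $n$ attain the minimum in \eqref{Lam}, and put $s=1+\sigma-nT$. For $\omega\in\R$ and $\ell\ge0$, define
\[
\mu=1+\ell+i\omega,\qquad\beta=e^{-i\omega\tau},\qquad\chi=1-\beta/\mu,\qquad\phi=e^{-i\omega\sigma}/\mu .
\]

\emph{Step 1.} We claim that
\begin{equation}\label{vario}
|1-\phi|\le n|\chi|+|s|\sqrt{2\re\chi}.
\end{equation}
First, $2\re\chi=|\chi|^2+1-|\mu|^{-2}\ge|\mu-1|^2/|\mu|^2$. So it suffices to prove that
\[
|\mu-e^{-i\omega\sigma}|\le n|\mu-\beta|+|s|\,|\mu-1| .
\]
For $n=0$ we have $s=1+\sigma$, and this follows from $|\omega|\le|\mu-1|$. For $n\ge1$ we have $\sigma=\tau+(n-1)T+s$, so
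\[
|\mu-e^{-i\omega\sigma}|\le|\mu-\beta|+(n-1)|1-e^{-i\omega T}|+|s\omega| .
\]
Moreover $|1-e^{-i\omega T}|=|e^{i\omega}-\beta|\le|1+i\omega-\beta|\le|\mu-\beta|$, because
\[
|1+i\omega-\beta|^2-|e^{i\omega}-\beta|^2=\omega^2-2\re\big[\bar\beta(1+i\omega-e^{i\omega})\big]\ge0 .
\]
This proves \eqref{vario}.

\smallskip
\emph{Step 2.} For $\gamma>0$ let $V=|\chi|^2+\gamma\re\chi$. Then $|\gamma+\chi|^2\le\gamma^2+2V$ and $\re\frac{\gamma\chi}{\gamma+\chi}=\gamma V/|\gamma+\chi|^2$. By \eqref{vario} and the Cauchy--Schwarz inequality, $|1-\phi|^2\le(n^2+2s^2/\gamma)V$. Also $|1-\phi|^2\le4$. Hence
\[
|1-\phi|^2\le\Big(\gamma n^2+2s^2+\frac8\gamma\Big)\re\frac{\gamma\chi}{\gamma+\chi}.
\]
Take $\gamma=\sqrt8/n$ if $n\ge1$, and $\gamma$ large if $n=0$. Since $2\sqrt8<6$ and $c\Gamma<1$, there is $\theta\in(0,1)$ such that
\begin{equation}\label{symbol}
c\,|1-\phi|^2\le\theta\,\re\frac{\gamma\chi}{\gamma+\chi}\qquad\text{for all }\omega\in\R,\ \ell\ge0 .
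\end{equation}

\emph{Step 3.} Suppose that $i\omega$ is a characteristic root when $c$ is replaced by some $g\in(0,c]$. Then $\chi=-g\phi$ for some $\ell\ge0$. So $\re\phi\le0$, and $|1-\phi|^2\ge2|\phi|>0$. But the right-hand side of \eqref{symbol} is at most $|\chi|\le c|\phi|$, a contradiction. Thus the equilibrium is exponentially stable.

\smallskip
\emph{Step 4.} Given a solution, let $B=U_\tau e^{c(1-U_\sigma)}$. By variation of constants, $U=\mathcal RB$, where
\[
\mathcal R=\int_0^\infty e^{-t(I+L)}S_{-t}\,dt
\]
is Markov. So \eqref{renewal} holds with $\cK=S_{-\tau}\mathcal R$ and $\Phi=S_{-\sigma}\mathcal R$. In the joint spectral representation of $D$ and $L$, the operators $\cA$ and $\Phi$ are multiplication by $\chi$ and $\phi$. Integrating \eqref{symbol} against the spectral measure of $w=B-1$ and using Lemma \ref{key}, we obtain
\[
c\|w-\Phi w\|_2^2\le\theta\av{w\,\gamma(\gamma+\cA)^{-1}\cA w}\le\theta c\|w-\Phi w\|_2^2 .
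\]
Hence $w=\Phi w$, and then $\|w\|_2^2=\av{w\,\Phi w}\le0$. So $B=U=1$ a.e., and \eqref{reduce} completes the proof.
\end{proof}

\begin{thm}\label{main}
Let $\tau\ge0$ and $\sigma>0$. The equilibrium of \eqref{E} is GAS if $c\Lambda<1$ and unstable if $c\Lambda>C_*$, where $C_*$ is an absolute constant. Moreover,
\[
\frac1\Lambda\le\cg\le\cl\le\frac{300}\Lambda .
\]
In particular, if the equilibrium is stable for some $c$, it is GAS for all positive parameter values below $c/C_*$. When $\sigma\ge1$, the same statements hold for every system \eqref{S}.
\end{thm}

\begin{proof}
The instability statements are Theorem \ref{loc}. They carry over to \eqref{S}, whose solutions with equal components solve \eqref{E}. For $\sigma\ge1$, global stability is Theorem \ref{glob}.

Let $\sigma<1$ and $c\Lambda<1$. Since $\Gamma\ge2$, we have $c\sigma<1/2$. So $(e^\sigma-1)c<1$, and the equilibrium is globally attractive by \eqref{old}. Also $(1+c)\sigma<\pi/2$, so it is exponentially stable by \eqref{zeros}.
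\end{proof}

\begin{rmk}{\rm
For $\sigma\ge1$, the quantity $\Lambda$ is comparable, with absolute constants, to
\[
1+\sigma/T+\operatorname{dist}(1+\sigma,T\mathbb Z)^2 .
\]
Taking $n=0$ in \eqref{Lam}, the equilibrium is GAS for all $\tau$ if $2c(1+\sigma)^2<1$. This replaces the exponential in \eqref{old} by a quadratic. As $\sigma\to\infty$ the quadratic order is optimal, since $\Gamma=2(1+\sigma)^2$ when $T\ge2(1+\sigma)$.}
\end{rmk}

\begin{exmp}{\rm
Let $\tau=99$ and $c=0.05$. For $\sigma=99,199,299$ we have $\Gamma\le18$, so the equilibrium is GAS. For the last of these values, \eqref{old} would require $c<e^{-298}$. For $\sigma=149$ and $\sigma=249$, Step 2 in the proof of Theorem \ref{loc} gives $\cl<0.03$, so the equilibrium is unstable by part (b). Thus, as the feedback delay grows, global stability is repeatedly lost and regained.}
\end{exmp}

\subsection{The case of large birth rates}

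The next theorem gives the exact form of a criterion which, like \eqref{old}, does not involve $\tau$. We use the following facts about Wright's equation
\begin{equation}\label{W}
z'(t)=-\alpha z(t-1)(1+z(t)),\qquad0<\alpha\le\pi/2 .
\end{equation}
Every solution with $z>-1$ tends to $0$ \cite{BCKN,BJ}. The zero solution is stable; for $\alpha=\pi/2$ this holds because the Hopf bifurcation is nondegenerate and supercritical \cite{CM}.

\begin{thm}\label{large}
There is $c_0$ such that, for $c\ge c_0$ and $\sigma>0$, the following are equivalent for the equilibrium of \eqref{E}:
\begin{enumerate}
\item[(i)] it is exponentially stable for every $\tau\ge0$;
\item[(ii)] $c\sigma<\pi/2$, and $|1+i\omega+ce^{-i\omega\sigma}|>1$ for all $\omega\in\R$;
\item[(iii)] it is exponentially stable and globally attractive for every $\tau\ge0$.
\end{enumerate}
\end{thm}

\begin{proof}
The first condition in (ii) expresses exponential stability for $\tau=0$. The modulus in (ii) exceeds $1$ at $\omega=0$, so the second condition says that $\Delta$ has no imaginary zero for any $\tau$. By continuity in $\tau$, (i) and (ii) are equivalent. Clearly (iii) implies (i).

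Suppose that (ii) holds and (iii) fails along a sequence with $c\to\infty$. For each term, fix $\tau$ and a solution which does not tend to $1$, with limit set $X$. Below, limits and $o(1)$ refer to this sequence, and $C$ denotes constants independent of it. Put $\eps=1/c$, $\rho=c\sigma$ and $\vartheta=c\tau$. By \eqref{old}, we may assume that $\rho\to\rho_0\in[1,\pi/2]$. For $v\in X$, the function $y(t)=c(v(t/c)-1)$ satisfies
\begin{equation}\label{y}
y'+\eps y-\eps y_\vartheta+y_\rho=F:=e^{-y_\rho}-1+y_\rho+\eps y_\vartheta(e^{-y_\rho}-1).
\end{equation}
We use the averaging framework in this new time scale, and write $y$ also for $c(U-1)$. By \eqref{reduce}, we reach a contradiction once we show that $y=0$ a.e.

\smallskip
\emph{Step 1.} Let $\eta$ be the supremum of $|y(t)|$ over $t\in\R$ and $v\in X$. We claim that $\eta\to0$.

By Lemma \ref{apriori}, $\eta\le C$. If the claim fails, suitable translates converge to a nonzero bounded solution of $y'(t)=e^{-y(t-\rho_0)}-1$ on $\R$. Then $z(t)=e^{-y(\rho_0t)}-1$ solves \eqref{W} with $\alpha=\rho_0$, is bounded, and has $\inf z>-1$. Its alpha-limit set is compact and invariant, so it contains $0$ by global attractivity. Stability then forces $z\equiv0$, a contradiction.

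\smallskip
\emph{Step 2.} Equation \eqref{y} reads $H(D)y=F$, where
\[
H(\omega)=d(\omega)-\eps e^{-i\omega\vartheta},\qquad d(\omega)=i\omega+\eps+e^{-i\omega\rho}.
\]
By (ii), $|d|>\eps$ on $\R$. Also $H\to d_0:=i\omega+e^{-i\omega\rho_0}$ locally uniformly, and $|H|\ge|\omega|-2$. Put $Q=\|y\|_4^2$, so that $\|F\|_2\le CQ\le C\eta\|y\|_2$.

If $\rho_0<\pi/2$, then $d_0$ has no real zeros. Hence $\|y\|_2\le C\eta\|y\|_2$, and $y=0$. From now on let $\rho_0=\pi/2$. The real zeros of $d_0$ are then $\pm1$.

\smallskip
\emph{Step 3.} We construct a multiplier for $H$ near $\omega=1$. Let $\omega_*$ minimise $|d|$ on $[1/2,3/2]$, so that $\omega_*\to1$, and put $\theta=\omega_*\rho$. Define $\zeta$, with $|\zeta|=1$, by $\zeta d'(\omega_*)=i|d'(\omega_*)|$. As $d'(\omega_*)=i(1-\rho e^{-i\theta})$,
\begin{equation}\label{zeta}
\zeta\to(1-i\pi/2)/|1+i\pi/2| .
\end{equation}
By minimality $\zeta d(\omega_*)$ is real, and a computation gives
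\[
|d'(\omega_*)|\,\zeta d(\omega_*)=\eps(1-\rho\cos\theta)+\cos\theta+\theta\sin\theta-\rho .
\]
Let $\kappa=\eps+\pi/2-\rho>0$. From $|d(\omega_*)|\le|d(1)|\le\kappa$ we get $|\cos\theta|\le2\kappa$. So $\theta=\pi/2+O(\kappa)$, and the displayed quantity equals $\kappa+O(\kappa^2)>0$. Therefore $\zeta d(\omega_*)=|d(\omega_*)|>\eps$.

Put $\xi=\omega-\omega_*$ and $M(\omega)=\zeta(1-5i\xi)$. We have $|d'(\omega_*)|>1$ and $|d''|\le4$. For $|\xi|\le1/5$, Taylor's formula gives $\re(Md)\ge\eps+(5-2\sqrt2)\xi^2$, while $|M|\le1+13\xi^2$. Hence, for small $\eps$,
\begin{equation}\label{MH}
\re(MH)\ge\xi^2\qquad\text{for }|\xi|\le1/5 .
\end{equation}

\emph{Step 4.} Fix a smooth real function $\varphi$, supported in $[0.9,1.1]$ and equal to $1$ near $1$. Define
\[
A=\varphi(D)y,\qquad r=y-A-\bar A,\qquad Z=\bar M(D)\varphi(D)A,\qquad E=\|(D-\omega_*)A\|_2 .
\]
Integrating \eqref{MH}, multiplied by $\varphi^2$, against the spectral measure of $y$ gives
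\begin{equation}\label{energy}
E^2\le\re\av{F\bar Z}.
\end{equation}
We write $\simeq$ for equality up to $o(1)(E+Q)$ in $L^2$ between functions, and up to $o(1)(E^2+Q^2)$ between numbers.

The functions $A$ and $Z$ are convolutions of $y$ with kernels bounded in $L^1(\R)$. So each $f\in\{y,A,r,Z\}$ satisfies $\|f\|_\infty\le C\eta$ and $\|f\|_4^2\le CQ$. Furthermore,
\[
r_\rho=g(D)F,\qquad g(\omega)=e^{-i\omega\rho}\,\frac{1-\varphi(\omega)-\varphi(-\omega)}{H(\omega)},\qquad|g|\le C .
\]
Thus $\|r\|_2\le CQ$ and $\|r\|_4^2\le\|r\|_\infty\|r\|_2\le C\eta Q$. It follows that
\begin{equation}\label{QA}
Q\le C\|A\|_4^2 .
\end{equation}
We also have $\|A_\rho-e^{-i\theta}A\|_2\le CE$ and $\|Z-\bar\zeta A\|_2\le CE$. Put $Y=-iA+i\bar A$. For any $f$ with the two bounds above, we conclude that
\begin{equation}\label{repl}
fy_\rho\simeq f(A_\rho+\bar A_\rho)\simeq fY,\qquad f\bar Z\simeq\zeta f\bar A .
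\end{equation}

Along each solution, $A$ and $Z$ have Fourier transforms supported in $[0.9,1.1]$, and such supports add under products. A product whose support avoids $0$ has mean zero, since it is reproduced by convolution with a kernel of zero integral.

By \eqref{repl}, $F\simeq\frac12Y^2=|A|^2-\frac12A^2-\frac12\bar A^2$. These three terms have spectra in $[-0.2,0.2]$ and $\pm[1.8,2.2]$. On these sets $g$ converges uniformly to the smooth function $g_0=e^{-i\omega\pi/2}/d_0$, with $g_0(0)=1$ and $g_0(2)=(1+2i)/5$. The product rule gives
\[
\big\|D|A|^2\big\|_2+\big\|(D-2\omega_*)A^2\big\|_2\le C\eta E .
\]
Therefore
\begin{equation}\label{r}
r_\rho\simeq|A|^2-\frac{1+2i}{10}A^2-\frac{1-2i}{10}\bar A^2 .
\end{equation}

\emph{Step 5.} We evaluate \eqref{energy}, using
\[
F=\tfrac12y_\rho^2-\tfrac16y_\rho^3-\eps y_\vartheta y_\rho+O\big(y_\rho^4+\eps|y_\vartheta|y_\rho^2\big).
\]
The remainder contributes $O(\eta+\eps)Q^2$. In the quadratic terms, substitute $y=A+\bar A+r$. The products without a factor $r$ have mean zero against $\bar Z$. Hence $\av{y_\vartheta y_\rho\bar Z}=O(Q^2)$. Also $\av{r_\rho^2\bar Z}=O(\eta Q^2)$. By \eqref{repl} and \eqref{r},
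\begin{align*}
\av{F\bar Z}&\simeq\zeta\av{Y\bar A\,r_\rho}-\tfrac16\zeta\av{Y^3\bar A}\\
&\simeq\zeta\Big(-i+\frac{2-i}{10}+\frac i2\Big)\|A\|_4^4=\zeta\,\frac{1-3i}5\,\|A\|_4^4 .
\end{align*}
By \eqref{zeta}, $\re[\zeta(1-3i)]\to(1-3\pi/2)/|1+i\pi/2|<0$. So \eqref{energy} and \eqref{QA} give $E^2+Q^2\le o(1)(E^2+Q^2)$. Thus $Q=0$ far enough along the sequence, which is the desired contradiction.
\end{proof}

\begin{rmk}{\rm
Condition (ii) holds if $(1+c)\sigma<\pi/2$. Indeed, $|1+i\omega+ce^{-i\omega\sigma}|\le1$ forces $\cos\omega\sigma\le0$ and $|\omega|\le1+c$. So the exact bound on $c\sigma$ tends to $\pi/2$ as $c\to\infty$, whereas the bound given by \eqref{old} tends to $1$.}
\end{rmk}

For an individual value of $\tau$ the equivalence fails, even with $\tau>\sigma$.

\begin{thm}\label{counter}
For $\tau=3/2$ there are arbitrarily small $\sigma>0$ such that $\cg<\cl$. More precisely, for some $c<\cl$, the equilibrium of \eqref{E} is exponentially stable and coexists with a nonconstant positive periodic solution.
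\end{thm}

\begin{proof}
For a large integer $k$, define $\omega$ by $\omega\tau=\pi/2+2\pi k$. Then $\psi(i\omega)=1+i(\omega+1)$. Put $c_k=|\psi(i\omega)|$ and $\sigma=(\pi-\arctan(\omega+1))/\omega$, so that $\Delta(i\omega)=0$ for $c=c_k$. As $k\to\infty$, we have $c_k/\omega\to1$ and $\omega\sigma\to\pi/2$.

\smallskip
\emph{Step 1.} Let $i\nu$, with $\nu>0$, be a zero of $\Delta$ for some $c\le c_k$. By \eqref{zeros}, $\nu$ lies in $I=[\pi/(2\sigma),1+c_k]$. On $I$ we have $\nu\sigma\to\pi/2$ uniformly, so $\Theta(\nu)=\pi$. By \eqref{phase},
\[
\nu\Theta'(\nu)=\tfrac\pi2-\tfrac32\sin\nu\tau+o(1)>0\qquad\text{on }I .
\]
Hence $\nu=\omega$ and $c=c_k$. So the equilibrium is exponentially stable for $c<c_k$. At $c=c_k=\cl$, the only imaginary zeros are $\pm i\omega$, and they are simple and cross transversally.

\smallskip
\emph{Step 2.} By the Hopf bifurcation theorem \cite[Chapter X]{DGVW}, there is a smooth family of periodic solutions with first Fourier coefficient $\eps$,
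\[
u=1+2\eps\cos\nu t+\eps^2\big(v_0+v_2e^{2i\nu t}+\bar v_2e^{-2i\nu t}\big)+O(\eps^3),
\]
where $c=c_k+c^{(2)}\eps^2+o(\eps^2)$ and $\nu=\omega+\nu^{(2)}\eps^2+o(\eps^2)$. We substitute this into \eqref{E}, written as
\[
\log(u+u')-\log u_\tau+c(u_\sigma-1)=0 .
\]
Put $\alpha=1+i\omega$ and $\beta=e^{-i\omega\tau}=-i$. The terms of order $\eps^2$ give
\[
v_0=\omega^2/c_k,\qquad v_2=\frac{\alpha^2-\beta^2}{2\Delta(2i\omega)} .
\]
The first harmonic at order $\eps^3$ gives
\begin{equation}\label{hopf}
i\nu^{(2)}\Delta'(i\omega)+c^{(2)}e^{-i\omega\sigma}+G=0,
\end{equation}
where
\[
G=(\beta-\alpha)v_0-\big(\bar\alpha(1+2i\omega)-\beta\big)v_2+\alpha|\alpha|^2-\beta .
\]
As $k\to\infty$, we have $\Delta(2i\omega)/\omega\to2i-1$, so $v_2/\omega\to(1+2i)/10$ and $G/\omega^3\to(-1+3i)/5$. Also $e^{-i\omega\sigma}\to-i$, and $\Delta'(i\omega)\to1+i\kappa$ with $\kappa=(\pi-3)/2$. Multiplying \eqref{hopf} by $\overline{\Delta'(i\omega)}$ and taking real parts, we obtain
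\[
\frac{c^{(2)}}{\omega^3}\to\frac{3\kappa-1}{5\kappa}<0 .
\]
So for large $k$ the periodic solutions exist for $c<c_k$.
\end{proof}

\section{Conclusions}

For all constant delays in \eqref{N2}, the birth rates at which local and global stability are lost have been determined up to an absolute factor in $\log(p/\delta)$. Both are governed by the same quantity $\Lambda$. It depends on how many generations the feedback lag spans, and on how far the lag is from a whole number of generations. Smith's question has a negative answer for \eqref{N2} in its literal form. It has a positive answer up to a universal constant, and, for large birth rates, an exact positive answer when stability is required for every $\tau$.

Several questions remain. The constant $300$ has not been optimised, and we do not know the supremum of $\cl/\cg$ over all delays, beyond the fact that it lies in $(1,300]$. The constant $c_0$ in Theorem \ref{large} comes from a compactness argument, and we do not know whether that theorem holds for every $c>0$. Our proofs use translation invariance, so they do not cover the time-varying delays of \cite{Faria,FP}. Lemma \ref{key}, on the other hand, holds for arbitrary Markov operators, which suggests applications to distributed delays and to non-symmetric dispersal.

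\end{document}
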